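\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheoremstyle{smallcaps}{\medskipamount}{\medskipamount}{\slshape}{}{\scshape}{.}{.5em}{}
\theoremstyle{smallcaps}
\newtheorem{theorem}{Theorem}[section]
\renewcommand{\thetheorem}{\thesection\textperiodcentered\arabic{theorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathrm B}
\newcommand{\Nm}{\mathcal N}
\newcommand{\Sb}{\overline S}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Sq}{Sq}

\title{\scshape $p$-Groups with Isomorphic\\ Integral Cohomology Rings}
\author{Claude}
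\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This paper determines, for every prime $p$, the orders at which the integral cohomology ring fails to tell $p$-groups apart. The answer (theorem~\ref{main}) is that two non-isomorphic groups of order $p^n$ with isomorphic integral cohomology rings exist if and only if
\[
n\geq 6\ \text{ for } p=2,\qquad n\geq 5\ \text{ for } p=3,\qquad n\geq 4\ \text{ for } p\geq 5.
\]
We also show that for each prime arbitrarily many $p$-groups may share one ring. Whenever $k\geq1$ and $n\geq 11k+14$, there are $(p-1)p^{k-1}$ such groups of order $p^n$ (theorem~\ref{many}).

The case $p=3$ of the first result is due to Leary. He found a pair of groups of order $3^n$ with isomorphic rings for each $n\geq5$ \cite[corollary 4$\cdot$12]{Le1}, and showed that there is no pair of order 81 \cite{Le2}. I know of no other examples of prime power order in the literature. For the other primes, what has been available is isomorphism of the cohomology \emph{groups}, proved by Yagita for a family of pairs with $p\geq5$ \cite{Ya}, and by Leary for further families at all primes \cite{Le3}. When the order is divisible by more than one prime, examples with isomorphic rings are due to Alperin and Atiyah, and Larson found arbitrarily large sets of them \cite{La}. An account of this history is given in \cite{Le3}.

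Section one concerns the groups $B(n,\eps)$ of $p$-rank two and nilpotency class three, for $p\geq5$. These are Yagita's groups, and he also showed that corestrictions of Chern classes generate their even degree cohomology. Our calculation therefore overlaps with his, additively and in even degrees. We determine all the products, and find that they do not involve~$\eps$.

Section two gives the examples at the prime two. They are split metacyclic groups, the smallest being two semidirect products of $C_8$ by $C_8$. For such groups the additive structure follows from the work of Wall \cite{Wa}, and the mod-2 ring from that of Huebschmann \cite{Hu}. Their integral rings fall within the subject of Larson's unpublished report \cite{La}, which I have not seen. We calculate what we need directly. Section three shows that the groups of each order dividing 32 are distinguished by their rings, and completes the proof of the first result.

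Section four is independent of the others, and contains the large families. Here the isomorphisms are constructed without determining the rings. The idea of varying a group by a unit, while keeping one cyclic subgroup very large, is taken from \cite{Le3}. We also show that exponential growth is the most that is possible when the ranks of $H^2$ and $H^3$ are bounded, as they are in these families.

The notation mostly follows \cite{Le1}. Coefficients are the integers unless stated otherwise, and isomorphisms of rings preserve degree. For finite $G$ we identify $H^2(\B G)$ with $\mathrm{Hom}(G,\mathbb R/\Z)$. We write $h^g=g^{-1}hg$ and $[g,h]=g^{-1}g^h$, and $\Lambda[\ ]$ denotes an exterior algebra. Reduction of coefficients modulo an integer $q$ is written $\pi_*$, and $\delta_q$ is the Bockstein from $H^i(\B G;\Z/q)$ to $H^{i+1}(\B G)$. We shall use the standard formulae
\begin{equation}\label{std}
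\delta_q(a)\,\theta=\delta_q(a\,\pi_*\theta),\qquad\qquad
\theta^2=\delta_2\Sq^{d-1}\pi_*\theta\quad\text{for $\theta$ of odd degree $d$},
\end{equation}
the second of which comes from the coboundary formula for the cup-1 product.

\section{Calculations at Primes Greater than Three}

Throughout this section $p\geq5$, $n\geq4$, $q=p^{n-3}$, and $\eps$ is an integer prime to $p$. The group $G=B(n,\eps)$, which occurs in Blackburn's classification \cite{Bl}, has order $p^n$ and presentation
\[
\gen{A,B,C\mid A^p=B^p=C^{pq}=[B,C]=1,\quad C^A=BC,\quad B^A=BC^{\eps q}}.
\]
It is a split extension of $N=\gen{B,C}\cong C_p\times C_{pq}$ by $\gen A$. If $N$ is written additively, the automorphism $a$ induced by $A$ satisfies $p(a-1)=0$ and $(a-1)^2=\eps q$. Since $p\geq5$, it follows that $1+a+\dots+a^{p-1}=p$. The centre of $G$ is $Z=\gen{C^p}$. The following is known (compare \cite[lemma 4$\cdot$1]{Le1}).

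\begin{lemma}\label{distinct}
If $\eps$ is not a square modulo $p$, then $B(n,\eps)$ is not isomorphic to $B(n,1)$.
\end{lemma}

\begin{proof}
The centre has index $p^3$, so $N$ is the only abelian maximal subgroup. An element outside $N$ acts on it as $a^r$ with $r$ prime to $p$, and $(a^r-1)^2$ is multiplication by $r^2\eps q$.
\end{proof}

\paragraph{The Abelian Subgroup.}
Define $\tau,\gamma\in H^2(\B N)$ by $\tau(B)=\gamma(C)=0$, $\tau(C)=1/pq$ and $\gamma(B)=\eps/p$. Let $\mu$ generate $H^3(\B N)\cong\Z/p$. Then
\[
H^*(\B N)=S\oplus\mu\Sb,\qquad\text{where}\quad
S=\Z[\tau,\gamma]/(pq\tau,\,p\gamma),\quad \Sb=S/pS=\F_p[\tau,\gamma].
\]
The automorphism $\sigma$ induced by $a$ fixes $\mu$, and satisfies $\sigma\tau=\tau+\gamma$ and $\sigma\gamma=\gamma+\eps q\tau$. Thus $\sigma^s\tau=\tau+s\gamma+\binom s2\eps q\tau$. Put $\Nm=1+\sigma+\dots+\sigma^{p-1}$, so that $\Res\Cor=\Nm$. We have $q\tau\gamma=(q\tau)^2=0$, and $\sum_{s<p}\binom s2=\binom p3$ is divisible by $p$. Hence
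\begin{equation}\label{norm}
\Nm\tau^j=p\tau^j\quad(0\leq j\leq p-2),\qquad \Nm\tau^{p-1}=p\tau^{p-1}-\gamma^{p-1},
\end{equation}
and the product of the $\sigma^s\tau$ is $\zeta'=\tau^p-\gamma^{p-1}\tau$.

\begin{lemma}\label{modules}
The Tate cohomology groups of $\gen\sigma$ with coefficients in $\Sb$ and $S$ are free over $\F_p[\zeta']$, with the following bases.
\[
\begin{array}{ll}
\widehat H^{0}(\Sb):\ 1,\gamma,\dots,\gamma^{p-2}\qquad&
\widehat H^{1}(\Sb):\ 1,\tau,\dots,\tau^{p-2}\\[3pt]
\widehat H^{0}(S):\ 1,\gamma^2,\gamma^3,\dots,\gamma^{p-1}\qquad&
\widehat H^{1}(S):\ q\tau^2,q\tau^3,\dots,q\tau^p
\end{array}
\]
The fixed ring $\Sb^\sigma$ is $\F_p[\zeta',\gamma]$. The group $S_\sigma=S/(\sigma-1)S$ is the direct sum of the cyclic groups generated by
\[
\zeta'^m\tau^i\quad(m\geq0,\ 0\leq i\leq p-1)\qquad\text{and}\qquad
\zeta'^m\tau^{p-1}\gamma^l\quad(m\geq0,\ l\geq1).
\]
Generators of the first kind have infinite order if $m=i=0$, order $q$ if $i=1$, and order $pq$ otherwise. Those of the second kind have order $p$.
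\end{lemma}

\begin{proof}
Use a subscript for the degree as a polynomial in $\tau$ and $\gamma$. As a $\gen\sigma$-module,
\[
\Sb=\F_p[\zeta']\otimes\Bigl(\bigoplus_{i=0}^{p-2}\Sb_i\ \oplus\ \bigoplus_{l\geq0}\gamma^l\Sb_{p-1}\Bigr).
\]
For $i\leq p-1$ the module $\Sb_i$ is a single Jordan block of size $i+1$, with generator $\tau^i$ and socle spanned by $\gamma^i$. In particular $\Sb_{p-1}$ is free. This proves the claims about $\Sb$. By Nakayama's lemma it also shows that the listed elements generate $S_\sigma$.

Now let $j=pm+i>0$, where $0\leq i\leq p-1$, and consider
\[
0\longrightarrow pS_j\longrightarrow S_j\longrightarrow \Sb_j\longrightarrow0 .
\]
The module $pS_j$ is cyclic of order $q$ with trivial action. Its groups $\widehat H^0$ and $\widehat H^1$ have order $p$, and are generated by $p\tau^j$ and $q\tau^j$ respectively. If $i\leq p-2$, the two connecting maps are given by
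\[
\Nm(\zeta'^m\tau^i)=p\tau^j,\qquad
(\sigma-1)(\zeta'^m\gamma^i)=\begin{cases}\eps q\tau^j&\text{for $i=1$,}\\0&\text{otherwise.}\end{cases}
\]
If $i=p-1$, then $S_j$ has the same Tate cohomology as $pS_j$, and $p\tau^j\equiv\zeta'^m\gamma^{p-1}$ modulo norms by \eqref{norm}. This gives the bases for $\widehat H^*(S)$.

Finally, $\Sb_j^\sigma$ has dimension $m+1$. The same sequence therefore shows that $S_j^\sigma$ has order $qp^m$ if $i=1$, and $qp^{m+1}$ otherwise. This is also the order of $(S_j)_\sigma$. In this degree there is one generator of the first kind, and there are $m$ of the second kind. Their orders divide the stated ones, because $\eps q\zeta'^m\tau=(\sigma-1)(\zeta'^m\gamma)$. The product of the stated orders is $|(S_j)_\sigma|$, so the orders are exact and the sum is direct.
\end{proof}

\paragraph{The Spectral Sequence.}
Let $\alpha\in H^2(\B G)$ be trivial on $N$ and send $A$ to $1/p$. Let $\rho$ be the faithful $p$-dimensional representation of $G$ induced from $\tau$, and put $\zeta=c_p(\rho)$. Then $\zeta$ restricts to $N$ as $\zeta'$. Write $R$ for the polynomial ring $\F_p[\alpha,\zeta]$. The next lemma will force all the differentials.

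\begin{lemma}\label{rank}
The $R$-module $\alpha^{-1}H^*(\B G)$ has rank two.
\end{lemma}

\begin{proof}
Let $X$ be the projective space of $\rho$. Suppose that the stabiliser $H$ of a point of $X$ is not contained in $N$, so that it contains an element $g=Ah$ with $h\in N$. This element permutes the $p$ coordinate lines cyclically, so its eigenvectors have no zero coordinate. The group $N$ acts diagonally, so $H\cap N$ consists of scalars. Hence $H=\gen{g,Z}$.

Now $g^p=h^p$. If $h\notin\gen{B,Z}$, then $H$ is cyclic of order $pq\geq p^2$, and $\alpha^2$ restricts to $H$ as zero. Otherwise $H$ is conjugate, by a power of $C$, to $K=\gen{A,Z}\cong C_p\times C_q$. The fixed points of $K$ are the $p$ eigenlines of $A$. They are permuted transitively by $B$, since $[B,A]$ is a non-trivial scalar.

Thus $\alpha$ is nilpotent on all stabilisers outside a single orbit $G/K$. By induction over the cells of $X$ outside this orbit (the localisation theorem, see \cite[III.3]{tD}),
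\[
\alpha^{-1}H^*_G(X)\cong\alpha^{-1}H^*(\B K)=\F_p[\alpha^{\pm1},\tau_K]\otimes\Lambda[\mu_K],
\]
where $\tau_K$ is a character of $K$ agreeing with $\tau$ on $Z$, and $\mu_K$ has degree three. The class $\zeta$ restricts to $\tau_K^p-\alpha^{p-1}\tau_K$, so this module has rank $2p$ over $R$. By the projective bundle theorem, $H_G^*(X)$ is free of rank $p$ over $H^*(\B G)$.
\end{proof}

\begin{lemma}\label{ss}
\textup{a)} Restriction maps $H^{\od}(\B G)$ onto $H^{\od}(\B N)^\sigma=\mu\F_p[\zeta',\gamma]$.

\textup{b)} If $\nu$ restricts to $\mu\gamma^{p-2}$, then the kernel of this map is the free $R$-module on $\alpha\nu$.

\textup{c)} $\alpha H^{\ev}(\B G)$ is the free $R$-module on $\alpha$.
\end{lemma}

\begin{proof}
Consider the spectral sequence $E_2^{a,b}=H^a(\gen\sigma;H^b(\B N))$ converging to $H^*(\B G)$. The norms in $E_2^{0,*}$ are restrictions of corestrictions, so they are universal cycles. By lemma~\ref{modules}, $E_2$ modulo the norms is the free $R$-module on the following elements.
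\begin{gather*}
1,\qquad \gamma^i\in E_2^{0,2i}\quad(2\leq i\leq p-1),\\
\mu\gamma^{i-2}\in E_2^{0,2i-1},\qquad [q\tau^i]\in E_2^{1,2i},\qquad[\mu\tau^{i-2}]\in E_2^{1,2i-1}\qquad(2\leq i\leq p).
\end{gather*}

Let $\omega$ be a primitive root modulo $p$. Let $\psi$ be the automorphism of $G$ which fixes $A$ and raises each element of $N$ to the power $\omega$. It acts on row $b$ as multiplication by $\omega^{\lceil b/2\rceil}$. A differential from row $b$ to row $b'$ therefore vanishes unless $\lceil b/2\rceil\equiv\lceil b'/2\rceil$ modulo $p-1$. No differential hits row~0, because the extension splits, and rows 1 and 2 vanish for $a>0$. Hence the only possible differentials leaving the rows $b\leq2p$ are the maps $d_2$ from row $2i$ to row $2i-1$. Write
\[
d_2(\gamma^i)=a_i\,\alpha\mu\gamma^{i-2}\quad(2\leq i\leq p-1),\qquad
d_2[q\tau^i]=b_i\,\alpha[\mu\tau^{i-2}]\quad(2\leq i\leq p),
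\]
with $a_i,b_i\in\F_p$. Whatever these scalars are, $E_3$ is generated over $\Z[\alpha,\zeta]$ by norms and by elements in the rows $b\leq 2p$. So $E_3=E_\infty$.

The elements $1$ and $\mu\gamma^{p-2}$ generate free $R$-summands of $E_\infty$ modulo norms, and each vanishing scalar contributes two more. Independent elements of $E_\infty$ lift to independent elements of $H^*(\B G)$, as one sees from the terms of lowest filtration in a relation. By lemma~\ref{rank}, none of the scalars vanishes.

It follows that in odd total degree the whole of column 0 survives, and that the columns $a>0$ of $E_\infty$ form the free $R$-module on $\alpha\mu\gamma^{p-2}$. In even total degree the columns $a\geq2$ form the free $R$-module on $\alpha$. These facts give the three assertions.
\end{proof}

\begin{lemma}\label{transfer}
Corestriction induces an isomorphism from $S_\sigma$ to the annihilator of $\alpha$ in $H^{\ev}(\B G)$.
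\end{lemma}

\begin{proof}
Let $G$ rotate a circle through the character $\alpha$, and let $W^*$ be the equivariant cohomology of this circle. The circle has a cell structure with one orbit $G/N$ of vertices and one of edges. This gives the first exact sequence below, and the second is the Gysin sequence.
\begin{gather*}
H^j(\B N)\xrightarrow{\ \sigma-1\ }H^j(\B N)\xrightarrow{\ i\ }W^{j+1}\xrightarrow{\ r\ }H^{j+1}(\B N)^\sigma\\
H^{j-1}(\B G)\xrightarrow{\ \alpha\ }H^{j+1}(\B G)\xrightarrow{\ f^*\ }W^{j+1}\xrightarrow{\ f_!\ }H^j(\B G)\xrightarrow{\ \alpha\ }H^{j+2}(\B G)
\end{gather*}
Here $rf^*=\Res$. The composite $f_!i$ is induced by the map $\Z[G/N]\to\Z$ that sums a 1-cochain over the edges, so it is $\pm\Cor$.

Let $j$ be even. By lemma~\ref{ss}a), the images of $i$ and $f^*$ span $W^{j+1}$. If $f^*\theta$ lies in the image of $i$, then $\Res\theta=0$. By lemma~\ref{ss}b), $\theta$ is then a multiple of $\alpha$, and so $f^*\theta=0$. Thus $W^{j+1}$ is the direct sum of the two images, and $f_!$ maps the image of $i$ isomorphically to the kernel of~$\alpha$.
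\end{proof}

\paragraph{Multiplicative Relations.}
Define
\[
\chi_i=\Cor(\tau^i)\quad(1\leq i\leq p-1),\qquad
\kappa_l=\Cor(\tau^{p-1}\gamma^l)\quad(l\geq0),
\]
so that $\kappa_0=\chi_{p-1}$. By lemma~\ref{ss}b), restriction is injective in odd degrees less than $2p+1$. For $0\leq i\leq p-2$ let $\mu_i$ be the unique class restricting to $\mu\gamma^i$. For $i\geq p-1$ put $\mu_i=-\Cor(\mu\tau^{p-1}\gamma^{i-p+1})$. By \eqref{norm} this too restricts to $\mu\gamma^i$.

\begin{theorem}\label{oddring}
For $p\geq5$ and $n\geq4$, $H^*(\B B(n,\eps))$ is the direct sum of the cyclic groups generated by the following elements, where $m\geq0$.
\[
\begin{array}{ll}
1&\text{of infinite order}\\
\zeta^{m+1}&\text{of order } p^{n-1}\\
\zeta^m\chi_i\quad(2\leq i\leq p-1)&\text{of order } p^{n-2}\\
\zeta^m\chi_1&\text{of order } p^{n-3}\\
\zeta^m\alpha^a,\ \zeta^m\kappa_l,\ \zeta^m\mu_i,\ \zeta^m\alpha^a\mu_{p-2}\quad(a,l\geq1,\ i\geq0)\quad&\text{of order } p
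\end{array}
\]
The multiplication is determined by the following relations.
\begin{gather*}
\alpha\chi_i=\alpha\kappa_l=0,\qquad \alpha\mu_i=0\quad(i\neq p-2),\qquad\mu_i\mu_j=0,\\
\chi_i\chi_j=\begin{cases}
p\chi_{i+j}&i+j<p\\
p^2\zeta&i+j=p\\
p\zeta\chi_{i+j-p}&p<i+j<2p-2\\
p\zeta\chi_{p-2}-\kappa_{p-1}&i=j=p-1,\end{cases}\\
\chi_j\kappa_l=\chi_j\mu_i=0\qquad(j\leq p-2,\ l\geq1),\\
\kappa_k\kappa_l=-\kappa_{k+l+p-1},\qquad\kappa_k\mu_i=-\mu_{i+k+p-1}\qquad(k\geq0,\ l\geq1).
\end{gather*}
\end{theorem}

\begin{proof}
By lemma~\ref{ss}c), every class of even degree is a polynomial in $\alpha$ and $\zeta$ plus a class annihilated by $\alpha$. Moreover, such a polynomial is annihilated by $\alpha$ only if all its coefficients are divisible by $p$. Since $p\alpha=0$ and $p\zeta^m=\Cor(\zeta'^m)$, the additive structure in even degrees now follows from lemmata \ref{modules} and~\ref{transfer}. The products of even degree classes follow from
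\[
\alpha\Cor(\theta)=0,\qquad\Cor(\theta)\Cor(\theta')=\Cor(\theta\,\Nm\theta'),
\]
together with \eqref{norm} and the equations $p\gamma=0$ and $p\tau^p=p\zeta'$.

By lemma~\ref{ss}b), a class of odd degree is zero if it restricts to zero and is annihilated by $\alpha$. Hence $p\mu_i=0$, and lemma~\ref{ss} gives the additive structure in odd degrees. For $i\leq p-3$, the class $\alpha\mu_i$ restricts to zero and has degree less than $2p+1$, so it vanishes. For $i\geq p-1$ it vanishes because $\mu_i$ is a corestriction. In the relations for $\chi_j\mu_i$ and $\kappa_k\mu_i$, both sides are annihilated by $\alpha$, and they have the same restriction by \eqref{norm}.

It remains to consider $\mu_i\mu_j$. If $i=j$ it is zero by anticommutativity. If not, it is annihilated by $\alpha$, so it is a corestriction from $S_{i+j+3}$. The automorphism $\psi$ of lemma~\ref{ss} therefore multiplies it by $\omega^{i+j+3}$. On the other hand, the definition of $\mu_i$ shows that $\psi^*\mu_i=\omega^{i+2}\mu_i$, so $\psi$ multiplies $\mu_i\mu_j$ by $\omega^{i+j+4}$. Since $\omega\not\equiv1$ modulo $p$, the product is zero.
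\end{proof}

\begin{corollary}\label{oddpair}
Let $p\geq5$, let $n\geq4$, and let $\eps$ be a non-square modulo $p$. Then $B(n,1)$ and $B(n,\eps)$ are non-isomorphic groups of order $p^n$ with isomorphic integral cohomology rings.
\end{corollary}

\begin{proof}
The description in theorem~\ref{oddring} does not involve $\eps$. Now apply lemma~\ref{distinct}.
\end{proof}

\section{Calculations at the Prime Two}

For $k\geq2$ and $r\in\{3,7\}$, let $G=G(k,r)$ be the group of order $2^{k+3}$ with presentation
\[
\gen{A,B\mid A^8=B^{2^k}=1,\quad A^B=A^r}.
\]
We shall show that for $k\geq3$ its integral cohomology ring does not depend on $r$. The case $k=2$ behaves differently, and is needed in section three.

\begin{lemma}\label{twodistinct}
The groups $G(k,3)$ and $G(k,7)$ are not isomorphic.
\end{lemma}

\begin{proof}
The centraliser of the derived subgroup is the abelian group $\gen{A,B^2}$. An element outside it inverts exactly 8 of its elements if $r=3$, and exactly 16 if $r=7$.
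\end{proof}

Let $\alpha\in H^2(\B G)$ send $A$ to $0$ and $B$ to $1/2^k$, and let $x$ be its reduction modulo two. Define $y,s\in H^1(\B G;\F_2)$ by $y(A)=s(B)=0$ and $y(B)=s(A)=1$. Let $z\in H^2(\B G;\F_2)$ be the class of the central extension $\widehat G$ obtained by replacing $A^8$ by $A^{16}$ in the presentation. This extension exists because $r^4\equiv1$ modulo 16.

\begin{lemma}\label{modtwo}
$H^*(\B G;\F_2)=\F_2[x,y,s,z]/(y^2,\ s^2+ys)$, with $\Sq^1x=0$ and
\[
\Sq^1z=\begin{cases}yz+xs&\text{for $(k,r)=(2,3)$,}\\ yz&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
The classes $z^j$ and $sz^j$ restrict to a basis for the mod-2 cohomology of $\gen A$. By the Leray--Hirsch theorem they are a basis for $H^*(\B G;\F_2)$ over $\F_2[x]\otimes\Lambda[y]$. The relation $s^2=ys$ holds already in the dihedral quotient $G/\gen{A^4,B^2}$, and $\Sq^1x=0$ because $x$ is integral.

Write $\Sq^1z=a_1xy+a_2xs+a_3yz+a_4sz$. For a cyclic group, $\Sq^1$ vanishes in degree two. Restriction to $\gen B$ and to $\gen A$ therefore gives $a_1=a_4=0$. In $\widehat G$ we have
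\[
(BA)^{2^k}=A^{(1+r)(1+r^2)\cdots(1+r^{2^{k-1}})}.
\]
The exponent is divisible by 8, and is divisible by 16 unless $(k,r)=(2,3)$. So $\gen{BA}$ has order $2^k$ in $G$. On this subgroup $s=y$, while $z$ restricts to $x$ in the exceptional case and to $0$ otherwise. Hence $a_2=a_3$ in the exceptional case, and $a_2=0$ otherwise.

It remains to show that $\Sq^1z\neq0$. If it were zero, $z$ would lift to $H^2(\B G;\Z/4)$. The lift would restrict to a generator of $H^2(\B\gen A;\Z/4)\cong\Z/4$ fixed by $B$. But $B$ acts on this group as $-1$.
\end{proof}

\begin{lemma}\label{zeta}
There is a class $\zeta\in H^4(\B G)$ with $8\zeta=0$, which restricts to a generator on $\gen A$ and to zero on $\gen B$. Its reduction $c=\pi_*\zeta$ is congruent to $z^2$ modulo $ys$. In particular, $yc=yz^2$ and $sc=sz^2$.
\end{lemma}

\begin{proof}
The quotient $Q=G/\gen{B^2}$ is dihedral or semidihedral of order 16. Induce a faithful character of $\gen A$ to $Q$, and let $\zeta$ be the inflation of the second Chern class. The two restrictions are as claimed, since $B$ has eigenvalues $1$ and $-1$. The group $Q$ contains a four-group, so its cohomology is not periodic. Hence $H^4(\B Q)$ has no element of order $|Q|$ \cite[VI.9]{Br}, and $8\zeta=0$.

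A basis for $H^4(\B G;\F_2)$ is $z^2$, $x^2$, $xz$, $xys$, $ysz$. The coefficients of $z^2$ and $x^2$ in $c$ are $1$ and $0$, by restriction to $\gen A$ and $\gen B$. The coefficient of $xz$ is $0$, because this is the only basis element not annihilated by $\Sq^1$. Finally, $ys$ is annihilated by both $y$ and $s$.
\end{proof}

\begin{theorem}\label{tworing}
Let $k\geq3$, and put $e=2^{k-3}$. Then $H^*(\B G(k,r))$ is generated by elements $\alpha$, $\beta$, $\mu$, $\zeta$, $\nu$ of degrees $2$, $2$, $3$, $4$, $5$, subject only to anticommutativity and the following relations.
\begin{gather*}
2^k\alpha=0\qquad2\beta=0\qquad2\mu=0\qquad8\zeta=0\qquad8\nu=0\\
\beta^2=0\qquad\beta\mu=4\nu\qquad\beta\nu=4e\alpha\nu\\
\mu^2=4e\alpha\zeta\qquad\mu\nu=e\alpha\beta\zeta\qquad\nu^2=4e\alpha\zeta^2+e\alpha^2\beta\zeta
\end{gather*}
\end{theorem}

\begin{proof}
Put $\beta=\delta_2s$ and $\mu=\delta_2z$, so that $\pi_*\beta=ys$ and $\pi_*\mu=yz$. Note also that $\delta_2y=4e\alpha$.

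To define $\nu$, choose $h\in H^3(\B G;\Z/8)$ with $\delta_8h=\zeta$. Its reduction $\bar h$ modulo two satisfies $\delta_2\bar h=4\zeta$. Express $\bar h$ in the basis $xy$, $xs$, $yz$, $sz$. Restriction to $\gen A$ and $\gen B$ shows that $sz$ occurs and that $xy$ does not. Nor does $xs$ occur, since $\Sq^1\bar h=0$ and $\Sq^1$ annihilates precisely the other three basis elements. Adding the reduction of $\mu$ to $h$ if necessary, we may assume that $\bar h=sz$.

Let $\tilde y\in H^1(\B G;\Z/8)$ send $A$ to $0$ and $B$ to $1$, so that $\delta_8\tilde y=e\alpha$. Put $\nu=\delta_8(\tilde yh)$. The mod-8 Bockstein is a derivation, and so
\[
8\nu=0,\qquad \delta_2(ysz)=4\nu,\qquad \pi_*\nu=yc+e\,xsz\quad\text{in } H^5(\B G;\F_2).
\]

In each column of the following table $\delta_2(a)=(o/2)\theta$. The indices $i$ and $j$ range over the non-negative integers.
\[
\begin{array}{c|ccccc}
\theta&\alpha^{i+1}&\alpha^i\zeta^{j+1}&\alpha^i\zeta^j\beta&\alpha^i\zeta^j\mu&\alpha^i\zeta^j\nu\\[2pt]
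o&2^k&8&2&2&8\\[2pt]
a&x^iy&x^ic^jsz&x^ic^js&x^ic^jz&x^ic^jysz
\end{array}
\]
The mod-2 cohomology is free over $\F_2[x,c]$ on $1$, $y$, $s$, $ys$, $z$, $yz$, $sz$, $ysz$. It follows that $1$, the classes $\pi_*\theta$ and the classes $a$ together form a basis for it over $\F_2$.

For $d\geq1$, the dimension of $H^d(\B G;\F_2)$ is the sum of the numbers of cyclic summands of $H^d(\B G)$ and $H^{d+1}(\B G)$. By induction on $d$, the number of $\theta$ of degree $d$ equals the number of cyclic summands of $H^d(\B G)$. Hence in positive degrees the $\pi_*\theta$ span the image of $\pi_*$, which is the kernel of $\delta_2$. So the $\theta$ generate the integral cohomology in positive degrees, and the elements $\delta_2(a)=(o/2)\theta$ are independent. That cohomology is therefore the direct sum of cyclic groups of orders $o$ generated by the $\theta$.

To finish we need the six products of $\beta$, $\mu$ and $\nu$. They are found from \eqref{std} and lemma~\ref{zeta}, using the fact that $\delta_2$ annihilates $ysc$ and $yzc$, which are reductions of integral classes.
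\begin{align*}
\beta^2&=\delta_2(s\cdot ys)=0\\
\beta\mu&=\delta_2(s\cdot yz)=4\nu\\
\beta\nu&=\delta_2(ysc+e\,xysz)=4e\alpha\nu\\
\mu^2&=\delta_2(z\cdot yz)=\delta_2(yc)=4e\alpha\zeta\\
\mu\nu&=\delta_2(yzc+e\,xsc)=e\alpha\beta\zeta\\
\nu^2&=\delta_2\Sq^4(yz^2+e\,xsz)=\delta_2(yc^2+e\,x^2sc)=4e\alpha\zeta^2+e\alpha^2\beta\zeta.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{twopair}
For $n\geq6$, $G(n-3,3)$ and $G(n-3,7)$ are non-isomorphic groups of order $2^n$ with isomorphic integral cohomology rings.\qed
\end{corollary}

\paragraph{Remarks.}
By lemma~\ref{modtwo}, the mod-2 cohomology rings of these two groups are also isomorphic, even as algebras over the Steenrod algebra.

\section{Groups of Small Order}

We now show that there are no smaller pairs at the prime two. Most of the groups are separated by an invariant which can be read off from their involutions.

Let $G$ be a 2-group, with Frattini subgroup $\Phi$. To a maximal elementary abelian subgroup $E$ we attach the symbol $r_s$, where $r$ is the rank of $E$ and $s$ is the rank of $E\Phi/\Phi$. The \emph{type} of $G$ is the list of these symbols, one for each conjugacy class of such subgroups. Repeated symbols are shown by an exponent.

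\begin{lemma}\label{type}
The ring $H^*(\B G)$ determines $G/G'$, the type of $G$, and whether $G'$ contains a maximal elementary abelian subgroup of $G$.
\end{lemma}

\begin{proof}
By Quillen's theorem \cite{Qu}, the minimal primes of $H^*(\B G;\F_2)$ are the kernels of restriction to the maximal elementary abelian subgroups $E$, one for each conjugacy class. The quotient by such a prime has Krull dimension equal to the rank of $E$. By the Bockstein spectral sequence, the subring $H^*(\B G)/2$ contains the $2^j$th power of any element when $j$ is large. Its minimal primes therefore have the same description.

A character of $G$ reduces into the prime belonging to $E$ if and only if it is trivial on $E$. So the ring determines the character group of $G$, and for each class of $E$ it determines the rank of $E$ and the characters trivial on $E$. The assertions follow.
\end{proof}

Among groups of one order, an abelian group is distinguished by $H^2$. The table in figure~3$\cdot$1 contains all the non-abelian groups of order at most 32, numbered as in the Small Groups library \cite{BEO}. Each entry is obtained by listing the involutions of the group from its presentation. Presentations with this numbering may be found in \cite{Do}.

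\begin{figure}[ht]
\[
\begin{array}{cll}
\text{Order}&G/G'&\text{Numbers and types}\\ \hline
8&(2,2)&\mathbf{3}:2_1^2\quad\ \mathbf{4}:1_0\\[3pt]
16&(2,2)&\mathbf{7}:2_1^2\quad\ \mathbf{8}:2_1\quad\ \mathbf{9}:1_0\\
&(4,2)&\mathbf{3}:3_1\quad\ \mathbf{4}:2_0\quad\ \mathbf{6}:2_1\\
&(2,2,2)&\mathbf{11}:3_2^2\quad\ \mathbf{12}:2_1\quad\ \mathbf{13}:2_1^3\\[3pt]
32&(2,2)&\mathbf{18}:2_1^2\quad\ \mathbf{19}:2_1\quad\ \mathbf{20}:1_0\\
&(4,2)&\mathbf{6}:3_13_0\quad\ \mathbf{7}:3_1^2\quad\ \mathbf{9}:3_1\quad\ \mathbf{11}:2_12_0\\
&&\mathbf{8,10,13,14,15}:2_0\\
&(4,4)&\mathbf{2}:3_0\quad\ \mathbf{4}:2_0\\
&(8,2)&\mathbf{5}:3_1\quad\ \mathbf{12}:2_0\quad\ \mathbf{17}:2_1\\
&(2,2,2)&\mathbf{27}:4_23_1\quad\ \mathbf{28}:3_1^3\quad\ \mathbf{34}:3_1^4\quad\ \mathbf{39}:3_2^2\quad\ \mathbf{40}:3_2\\
&&\mathbf{41}:2_1\quad\ \mathbf{42}:2_1^3\quad\ \mathbf{43}:3_22_1\quad\ \mathbf{44}:2_1^2\\
&&\mathbf{29,33}:3_1\quad\ \mathbf{30,31}:3_1^2\quad\ \mathbf{32,35}:2_0\\
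&(4,2,2)&\mathbf{22}:4_2\quad\ \mathbf{25}:3_1^2\quad\ \mathbf{26}:2_0\quad\ \mathbf{37}:3_2\quad\ \mathbf{38}:2_1^3\\
&&\mathbf{23,24}:3_1\\
&(2,2,2,2)&\mathbf{46}:4_3^2\quad\ \mathbf{47}:3_2\quad\ \mathbf{48}:3_2^3\quad\ \mathbf{49}:3_2^6\quad\ \mathbf{50}:2_1^5
\end{array}
\]
\centerline{\itshape 3$\cdot$1. The non-abelian 2-groups of order at most 32.}
\end{figure}

Write $\Gamma_i$ for the group of order 32 with number $i$. Lemma~\ref{type} and the table leave four pairs and one set of five groups to be separated.

\begin{lemma}\label{pairs}
In each of the pairs $(\Gamma_{23},\Gamma_{24})$, $(\Gamma_{29},\Gamma_{33})$, $(\Gamma_{35},\Gamma_{32})$ and $(\Gamma_{30},\Gamma_{31})$, the groups $H^3$ are not isomorphic.
\end{lemma}

\begin{proof}
Each of the eight groups is a central extension of $W=\F_2^2$ by $V=\F_2^3$. It is determined by its squaring map, which is a pair of quadratic forms $f_1,f_2$ in coordinates $x,y,z$ on $V$.
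\[
\begin{array}{ll}
\Gamma_{23}:\ y^2,\ \ x^2+xy&\Gamma_{24}:\ x^2,\ \ y^2+xz\\
\Gamma_{29}:\ xz,\ \ y^2+yz+z^2&\Gamma_{33}:\ x^2+yz,\ \ y^2+xz+yz\\
\Gamma_{35}:\ x^2+xz,\ \ y^2+yz+z^2\qquad&\Gamma_{32}:\ x^2+yz,\ \ y^2+xz+z^2\\
\Gamma_{30}:\ y^2+yz,\ \ xy+xz+yz&\Gamma_{31}:\ y^2+yz,\ \ x^2+xz+yz+z^2
\end{array}
\]
In each case $f_1$ and $f_2$ are coprime. The mod-2 spectral sequence of the extension therefore has $E_3=\F_2[x,y,z]/(f_1,f_2)\otimes\F_2[u_1^2,u_2^2]$, with $d_3(u_i^2)=\Sq^1f_i$. Thus $H^2(\B G;\F_2)$ has dimension $4+\dim U$, where $U$ consists of the forms $f$ in the span of $f_1$ and $f_2$ for which $\Sq^1f$ lies in the ideal $(f_1,f_2)$. It follows that $H^3(\B G)$ has $1+\dim U$ cyclic summands.

Any $f_i$ which is a product of two linear forms lies in $U$. So $\dim U=2$ for $\Gamma_{23}$, and $\dim U\geq1$ for $\Gamma_{29}$ and $\Gamma_{35}$. For $\Gamma_{24}$, substitute $(x,y,z)=(t^2,t,1)$ in $\F_2[t]/(t^4)$. This kills $f_1$ and $f_2$ but not $\Sq^1f_2$, so $\dim U<2$. For $\Gamma_{33}$ (resp.\ $\Gamma_{32}$), substitute $(t,t^2,1)$, where $t^3+t+1=0$ (resp.\ $t^4+t+1=0$). This kills $f_1$ and $f_2$, and sends the $\Sq^1f_i$ to $t$ and $t^2$ (resp.\ $t^2+t+1$ and $t^2+t$). These are independent over $\F_2$, so $U=0$. The first three pairs are now separated.

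For the last pair we compare the exponents of $H_2(\B G)\cong H^3(\B G)$. We use Ganea's exact sequence \cite{Ga}
\[
V\otimes W\longrightarrow H_2(\B G)\longrightarrow \Lambda^2V\longrightarrow W\longrightarrow 0,
\]
in which the map to $W$ is given by commutators. In $\Gamma_{30}$, lifts of $(1,0,0)$ and $(0,1,1)$ commute, and the first is an involution. This commuting pair defines a class of order two in $H_2$, which maps to the generator of the kernel of $\Lambda^2V\to W$. So $H_2(\B\Gamma_{30})$ has exponent two.

On the other hand,
\[
\Gamma_{31}=\gen{a,b,c\mid a^4=b^4=[a,b]=1,\quad c^2=a^2,\quad a^c=a^{-1},\quad b^c=a^2b^{-1}}.
\]
Consider the group of order 64 generated by $a$ and $b$ of order four, with $[a,b]$ central of order four. The formulae $a\mapsto a^{-1}$, $b\mapsto a^2b^{-1}$ define an automorphism of it which fixes $[a,b]$ and $a^2$, and whose square is conjugation by $a^2$. We may therefore adjoin $c$. The result is a central extension of $C_4$ by $\Gamma_{31}$ whose kernel lies in the derived subgroup. Hence $H_2(\B\Gamma_{31})$ maps onto $C_4$.
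\end{proof}

\begin{lemma}\label{five}
No two of $\Gamma_8$, $\Gamma_{10}$, $\Gamma_{13}$, $\Gamma_{14}$ and $\Gamma_{15}$ have isomorphic integral cohomology rings.
\end{lemma}

\begin{proof}
The derived subgroup of $\Gamma_8$ is a four-group, and those of the others are cyclic. So lemma~\ref{type} distinguishes $\Gamma_8$. The finite group $\Gamma_{15}=\gen{a,b\mid a^4=b^4,\ a^b=a^{-1}}$ has as many relations as generators, so its $H^3$ is zero. We shall show that for the other three groups $H^3$ has order two, and distinguish them by the square of its generator $\mu$.

The groups $\Gamma_{13}$ and $\Gamma_{14}$ are $G(2,3)$ and $G(2,7)$. By lemma~\ref{modtwo}, $H^2(\B G;\F_2)$ has dimension three, so $H^3(\B G)$ is cyclic. The class $\mu=\delta_2z$ has order two and non-zero reduction, so it is a generator. The reduction of $\mu^2$ is $x^2ys\neq0$ for $\Gamma_{13}$, and is zero for $\Gamma_{14}$. Thus $\mu^2$ is divisible by two in only one of these rings.

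In neither ring does $\mu^2$ lie in the subring generated by $H^2$. To see this, restrict to $L=\gen{A^2,B}$, on which $s$ vanishes. There $\mu^2=\delta_2(yz^2)=2\alpha\zeta$, by lemmata \ref{modtwo} and~\ref{zeta}. In the spectral sequence for $L$ as an extension of $\gen{A^2}$ by $\gen B$, the class $\alpha\zeta$ yields a generator of $E_2^{2,4}\cong\Z/4$. No differential hits this group, since $E_2^{0,5}=0$. So $2\alpha\zeta\neq0$. It restricts to zero on $\gen B$, and hence it is not an integer multiple of $\alpha^3$. But every element of $H^2(\B G)$ restricts to $L$ as an integer multiple of $\alpha$.

Finally, $\Gamma_{10}=Q_8\rtimes\gen B$, where $B$ has order four and acts as an outer automorphism of order two. The $\gen B$-module $H^2(\B Q_8)$ is induced from the trivial $\gen{B^2}$-module $\F_2$. In the spectral sequence of the extension, the only non-zero term of total degree three is $E_2^{1,2}\cong\F_2$. It survives because the extension splits. The corresponding term for $K=Q_8\times\gen{B^2}$ survives too, and corestriction maps it onto $E_2^{1,2}$ because the module is induced.

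By the K\"unneth theorem it follows that $\mu=\Cor\delta_2(wv)$, where $w$ generates $H^1(\B\gen{B^2};\F_2)$ and $v\in H^1(\B Q_8;\F_2)$. Let $\alpha$ be a character of order four of $\Gamma_{10}/Q_8$, so that $\pi_*\Res\alpha=w^2$. Steenrod operations and Bocksteins commute with corestriction, and $v^4=0$. So by \eqref{std},
\[
\mu^2=\Cor\delta_2\Sq^2(w^2v+wv^2)=\Cor\delta_2(w^4v)=\alpha^2\Cor(\delta_2v).
\]
This does lie in the subring generated by $H^2$.
\end{proof}

\begin{theorem}\label{main}
There exist two non-isomorphic groups of order $p^n$ with isomorphic integral cohomology rings if and only if either $p=2$ and $n\geq6$, or $p=3$ and $n\geq5$, or $p\geq5$ and $n\geq4$.
\end{theorem}

\begin{proof}
The pairs are given by corollary~\ref{twopair}, by \cite[corollary 4$\cdot$12]{Le1}, and by corollary~\ref{oddpair}. For $p=2$ and $n\leq5$ there are none, by figure 3$\cdot$1 and lemmata \ref{type}, \ref{pairs} and~\ref{five}. For odd $p$ and $n\leq3$, only the two non-abelian groups of order $p^3$ need be compared. Their groups $H^3$ are $(\Z/p)^2$ and $0$ \cite[theorems 2$\cdot$3 and 2$\cdot$6]{Le1}. Lastly, the groups of order 81 are distinguished by their integral cohomology groups \cite{Le2}.
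\end{proof}

\section{Arbitrarily Many Groups with One Ring}

In this section $p$ is any prime. Fix $k\geq1$, put $m=k+2$ and $l=k+2m$, and let $c\geq k+2l$. For a positive integer $u$ prime to $p$, define
\[
G_u=\gen{X,Y,T\mid X^{p^m}=Y^{p^l}=T^{p^c}=[X,Y]=1,\quad X^T=X^{(1+p^2)^u},\quad Y^T=Y^{1+p^{2m}}}.
\]
The element $T$ acts on each of $\gen X$ and $\gen Y$ by an automorphism of order $p^k$. The order of $G_u$ is $p^n$, where $n=m+l+c$ may be any integer with $n\geq11k+14$. We shall use the subgroups
\[
C=\gen T,\qquad P_u=\gen{X,T},\qquad M=\gen{Y,T}.
\]
Each is a retract of $G_u$, and we identify its cohomology with its image under inflation. Note that $M$ does not depend on $u$.

\begin{lemma}\label{manydistinct}
If $G_u\cong G_v$, then $u\equiv v$ modulo $p^k$.
\end{lemma}

\begin{proof}
Since $T^{p^{c-l}}$ is central, the elements of order dividing $p^l$ form the abelian subgroup $\gen X\times\gen Y\times\gen{T^{p^{c-l}}}$. An isomorphism from $G_u$ to $G_v$ carries the action of $T$ on this subgroup to the action of some $T^j$. The three factors are indecomposable modules for either action, so the Krull--Schmidt theorem applies. The factors of order $p^l$ give $j\equiv1$ modulo $p^k$, and the factor of order $p^m$ gives $u\equiv vj$ modulo $p^k$.
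\end{proof}

Let $\xi\in H^2(\B C)$ send $T$ to $1/p^c$. Then $H^*(\B C;\Z/p^m)=\Z/p^m[x]\otimes\Lambda[y]$, where $x=\pi_*\xi$ and $y(T)=1$.

\begin{lemma}\label{tensor}
There are classes $w\in H^1(\B M;\Z/p^m)$ and $t\in H^2(\B M;\Z/p^m)$, annihilated by the Bockstein $\pi_*\delta_{p^m}$, such that
\begin{align*}
H^*(\B G_u;\Z/p^m)&=H^*(\B P_u;\Z/p^m)[t]\otimes\Lambda[w],\\
H^*(\B M;\Z/p^m)&=\Z/p^m[x,t]\otimes\Lambda[y,w].
\end{align*}
\end{lemma}

\begin{proof}
Let $w$ be the reduction of the homomorphism $M\to\Z/p^{2m}$ which sends $Y$ to $1$ and $T$ to $0$. It is inflated from a cyclic group of order greater than $p^m$, so $w^2=0$ even when $p=2$. Replacing $Y^{p^l}$ by $Y^{p^{l+2m}}$ in the presentation of $M$ gives a central extension of $\Z/p^{2m}$ by $M$, since $c\geq l$. Let $t$ be the reduction of its class.

Both classes lift to coefficients $\Z/p^{2m}$, so the Bockstein annihilates them. The monomials $t^j$ and $wt^j$ restrict to a basis for $H^*(\B\gen Y;\Z/p^m)$. Now apply the Leray--Hirsch theorem to the extensions of $\gen Y$ by $P_u$ and by $C$.
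\end{proof}

The next proof uses the coaction of a central subgroup, in the manner of Broto and Henn \cite{BH}.

\begin{lemma}\label{oddzero}
The product of any two classes of odd degree in $H^*(\B M)$ is zero. The reduction modulo $p^m$ of such a class lies in $y\,\Z/p^m[x,t]$.
\end{lemma}

\begin{proof}
Until the last paragraph, reductions and Bocksteins are taken modulo $p^l$. Let $\widetilde M=\gen Y\rtimes\Z$ be the group obtained from $M$ by omitting the relation $T^{p^c}=1$. The subgroup $D=\gen{T^{p^k}}$ is central in $M$, so multiplication gives a homomorphism $\widetilde M\times D\to M$. We have $H^*(\B D;\Z/p^l)=\Z/p^l[x']\otimes\Lambda[y']$, where $x'$ is the restriction of $\pi_*\xi$. The order of $D$ is at least $p^{2l}$, so the Bockstein annihilates $x'$ and $y'$. Using the K\"unneth theorem and then setting $y'=0$, we obtain a ring homomorphism
\[
\Theta:H^*(\B M;\Z/p^l)\longrightarrow H^*(\B\widetilde M;\Z/p^l)[x'].
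\]
It commutes with the Bockstein, and it sends $\pi_*\xi$ to $x'$.

The map $\Theta$ is injective. Indeed, $\B\widetilde M$ is the circle bundle over $\B M$ with Euler class $\xi$. If $\Theta(a)=0$, then $a$ pulls back to zero on $\B\widetilde M$, so $a=(\pi_*\xi)a'$ by the Gysin sequence. Then $\Theta(a')=0$, and we may use induction on the degree.

The kernel of restriction from $H^*(\B M)$ to $H^*(\B C)$ is a direct summand annihilated by the index $p^l$. So $\pi_*$ is injective on it. This kernel is an ideal containing every class $\theta$ of odd degree. In particular $p^l\theta=0$, and so $\pi_*\theta$ is in the image of the Bockstein. The coefficients of the polynomial $\Theta(\pi_*\theta)$ are then in the image of the Bockstein too, so they are reductions of integral classes of odd degree.

Integral classes of odd degree restrict to zero on $\gen Y$. They therefore have positive filtration in the spectral sequence for $\widetilde M$ as an extension of $\gen Y$ by $\Z$. This spectral sequence has only two columns, so the product of two such classes is zero. Hence $\Theta\pi_*(\theta\theta')=0$ whenever $\theta$ and $\theta'$ have odd degree, and so $\theta\theta'=0$.

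We have also shown that the restriction of $\pi_*\theta$ to $\gen Y\times D$ is a multiple of $y'$. The same is then true modulo $p^m$. By lemma~\ref{tensor}, the map
\[
H^*(\B M;\Z/p^m)\longrightarrow H^*(\B(\gen Y\times D);\Z/p^m)/(y')=H^*(\B\gen Y;\Z/p^m)[x']
\]
has kernel generated by $y$. So the reduction of $\theta$ is a multiple of $y$. Since it has odd degree, it lies in $y\,\Z/p^m[x,t]$.
\end{proof}

\begin{theorem}\label{many}
The integral cohomology ring of $G_u$ does not depend on $u$. Hence for every prime $p$, every $k\geq1$ and every $n\geq11k+14$, there are $(p-1)p^{k-1}$ pairwise non-isomorphic groups of order $p^n$ with isomorphic integral cohomology rings.
\end{theorem}

\begin{proof}
Reductions and Bocksteins are now taken modulo $p^m$. Let $I_u$ and $J_u$ be the kernels of restriction from $G_u$ to $M$, with coefficients $\Z$ and $\Z/p^m$ respectively. Since $M$ is a retract of index $p^m$,
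\[
H^*(\B G_u)=H^*(\B M)\oplus I_u,\qquad p^mI_u=0.
\]
The coefficient exact sequence splits in the same way. It shows that $\pi_*$ maps $I_u$ isomorphically to the image of $J_u$ under the Bockstein.

There is an isomorphism $f:P_u\to P_1$ with $f(X)=X$ and $f(T)=T^u$. It preserves $C$, and satisfies $f^*x=ux$ and $f^*y=uy$. By lemma~\ref{tensor}, $f^*$ extends to a ring isomorphism
\[
F:H^*(\B G_1;\Z/p^m)\longrightarrow H^*(\B G_u;\Z/p^m),\qquad F(t)=ut,\quad F(w)=w.
\]
It commutes with the Bockstein, which is a derivation annihilating $t$ and $w$. It also maps $J_1$ onto $J_u$. So there is a unique isomorphism $F':I_1\to I_u$ with $\pi_*F'=F\pi_*$, and $F'$ preserves products.

Let $\varphi$ act on $H^j(\B M)$ as multiplication by $u^{\lceil j/2\rceil}$. This is a ring automorphism, because products of odd degree classes vanish by lemma~\ref{oddzero}. We claim that
\[
F\pi_*\theta=\pi_*\varphi\theta\qquad\text{for all }\theta\in H^*(\B M).
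\]
If $\theta$ has degree $2j$, then $\pi_*\theta$ is a combination of monomials $x^at^{j-a}$ and $ywx^at^{j-1-a}$, and $F$ multiplies each of these by $u^j$. If $\theta$ has degree $2j+1$, then by lemma~\ref{oddzero} only the monomials $yx^at^{j-a}$ occur, and $F$ multiplies each of these by $u^{j+1}$. This proves the claim.

For $\theta\in H^*(\B M)$ and $\eta\in I_1$, it follows that the elements $F'(\theta\eta)$ and $\varphi(\theta)F'(\eta)$ of $I_u$ have the same reduction. They are therefore equal, and $\varphi\oplus F'$ is a ring isomorphism from $H^*(\B G_1)$ to $H^*(\B G_u)$. The number of distinct groups is given by lemma~\ref{manydistinct}.
\end{proof}

For comparison we give an upper bound. It is a version of the known method of counting groups by their presentations, for which see Mann \cite{Ma}.

\begin{proposition}\label{upper}
Let $G$ have order $p^n$, and let $r=\dim H^2(\B G;\F_p)$. At most $4p^{rn}$ isomorphism types of group of order $p^n$ have the same $H^2$ and $H^3$ as $G$.
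\end{proposition}

\begin{proof}
All these groups have the same minimal number $d$ of generators, and the same value of $r$. Each is a quotient $\mathcal F/N$ of the free pro-$p$ group $\mathcal F$ of rank $d$, where $N/N^p[N,\mathcal F]$ has dimension $r$. The probability that $r$ Haar-random elements of $\mathcal F$ generate $N$ as a closed normal subgroup is
\[
p^{-rn}\prod_{i=1}^r(1-p^{-i})>\tfrac14p^{-rn}.
\]
For distinct $N$ these events are disjoint.
\end{proof}

\paragraph{Remarks.}
The group $G_u$ has a normal series with three cyclic factors, so $r\leq6$. For $n\geq25$, take $k$ as large as theorem~\ref{many} allows. The number of groups of order $p^n$ with the same ring as $G_u$ then lies between $p^{(n-35)/11}$ and $4p^{6n}$. No attempt has been made to optimise the constants, and I do not know whether faster than exponential growth can occur when $r$ is unbounded.

No ring belongs to infinitely many finite groups, because the integral cohomology determines a multiple of the order (Carlson \cite{Ca}; see the closing remarks of \cite{Le3}). Theorem~\ref{main} compares groups of equal order only. The question raised in \cite{Le3}, whether finite groups of different orders can have isomorphic integral cohomology groups, is not settled here.

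\begin{thebibliography}{BEO}
\addcontentsline{toc}{section}{References}

\bibitem[BEO]{BEO} H. U. Besche, B. Eick and E. A. O'Brien, A millennium project: constructing small groups, \emph{Internat. J. Algebra Comput.} \textbf{12} (2002) 623--644.

\bibitem[Bl]{Bl} N. Blackburn, Generalizations of certain elementary theorems on $p$-groups, \emph{Proc. London Math. Soc.} \textbf{11} (1961) 1--22.

\bibitem[BH]{BH} C. Broto and H.-W. Henn, Some remarks on central elementary abelian $p$-subgroups and cohomology of classifying spaces, \emph{Quart. J. Math. Oxford} \textbf{44} (1993) 155--163.

\bibitem[Br]{Br} K. S. Brown, \emph{Cohomology of Groups}, Springer Verlag, 1982.

\bibitem[Ca]{Ca} J. F. Carlson, Exponents of modules and maps, \emph{Invent. Math.} \textbf{95} (1989) 13--24.

\bibitem[tD]{tD} T. tom Dieck, \emph{Transformation Groups}, de Gruyter, 1987.

\bibitem[Do]{Do} T. Dokchitser, \emph{GroupNames}, online tables of finite groups, University of Bristol.

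\bibitem[Ga]{Ga} T. Ganea, Homologie et extensions centrales de groupes, \emph{C. R. Acad. Sci. Paris} \textbf{266} (1968) 556--558.

\bibitem[Hu]{Hu} J. Huebschmann, The mod-$p$ cohomology rings of metacyclic groups, \emph{J. Pure Appl. Algebra} \textbf{60} (1989) 53--103.

\bibitem[La]{La} D. S. Larson, The integral cohomology rings of split metacyclic groups, unpublished report, Univ. of Minnesota (1987).

\bibitem[Le1]{Le1} I. J. Leary, \emph{The Cohomology of Certain Groups}, dissertation (1992), arXiv:0711.5020.

\bibitem[Le2]{Le2} I. J. Leary, 3-groups are not determined by their integral cohomology rings, \emph{J. Pure Appl. Algebra} \textbf{103} (1995) 61--79, arXiv:0711.4839.

\bibitem[Le3]{Le3} I. J. Leary, $p$-groups are not determined by their integral cohomology groups, \emph{Bull. London Math. Soc.} \textbf{27} (1995) 585--589; corrected version, arXiv:0711.4838.

\bibitem[Ma]{Ma} A. Mann, Enumerating finite groups and their defining relations, \emph{J. Group Theory} \textbf{1} (1998) 59--64.

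\bibitem[Qu]{Qu} D. Quillen, The spectrum of an equivariant cohomology ring I, II, \emph{Ann. of Math.} \textbf{94} (1971) 549--602.

\bibitem[Wa]{Wa} C. T. C. Wall, Resolutions for extensions of groups, \emph{Proc. Cambridge Philos. Soc.} \textbf{57} (1961) 251--255.

\bibitem[Ya]{Ya} N. Yagita, Cohomology for groups of $\mathrm{rank}_pG=2$ and Brown--Peterson theory, \emph{J. Math. Soc. Japan} \textbf{45} (1993) 627--644.

\end{thebibliography}
\end{document}
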